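\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\title{A Zador theorem for nested quantizers by dilatation and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r>0$ and let $P$ be a probability measure on $\R^d$ with a moment of order larger than $r$ and a non-zero absolutely continuous part $f\cdot\lambda_d$. We quantize $P$ by the first $n$ terms of a single sequence, as greedy quantization does. We prove that the smallest possible upper limit of $n^{r/d}$ times the $L^r$-distortion is $S_{r,d}\|f\|_{d/(d+r)}$, and that some sequence attains it. The constant $S_{r,d}$ is strictly larger than Zador's constant for every $r$, every $d$ and every norm. In particular, a greedy sequence is never asymptotically optimal. On the line we compute $S_{r,1}$, and we show that the greedy sequences of the Gaussian distribution violate the empirical measure theorem along every subsequence.
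\end{abstract}

\section{Introduction}

Let $X$ be an $\R^d$-valued random vector with distribution $P$. Fix $r>0$ and an arbitrary norm $|\cdot|$. The distortion of a non-empty finite grid $\alpha$ for a finite measure $\nu$ is
$$D(\alpha;\nu)=\int d(x,\alpha)^r\,d\nu(x),$$
and $e_{n,r}^r(P)$ is the infimum of $D(\alpha;P)$ over grids of at most $n$ points. Write $f\cdot\lambda_d$ for the absolutely continuous part of $P$. Throughout the paper we assume
\begin{equation}\label{H}
\mathbb E|X|^{r+\eta}<\infty\ \text{ for some }\eta>0,\qquad f\cdot\lambda_d\neq0,
\end{equation}
and we set $\rho=r/d$ and $q=d/(d+r)$.

An optimal grid has to be recomputed whenever $n$ changes. This is avoided by fixing one sequence $(a_n)_{n\ge1}$ of points and using the nested grids $a^{(n)}=\{a_1,\dots,a_n\}$. We measure the quality of the sequence by
$$q_n=n^{r/d}\,D(a^{(n)};P).$$
Here is the background to our results.

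\begin{itemize}
\item \textbf{Zador theorem} (see \cite{GL,GLP}). Let $U$ be the uniform distribution on $C=[0,1]^d$, and let $J=J_{r,d}=\inf_n n^{r/d}e_{n,r}^r(U)>0$. Under (\ref{H}), $\int f^q\,d\lambda_d$ is finite and
$$n^{r/d}e^r_{n,r}(P)\longrightarrow Q_r(P):=J_{r,d}\|f\|_q .$$
Grids $\alpha_n$ of size at most $n$ are \textbf{asymptotically optimal} if $n^{r/d}D(\alpha_n;P)\to Q_r(P)$.

\item \textbf{Empirical measure theorem} (see \cite{GL,GLP}). If moreover $P$ is absolutely continuous and $(\alpha_n)$ is asymptotically optimal, then $\frac1n\sum_{a\in\alpha_n}\delta_a$ converges weakly to the probability measure $P_r$ proportional to $f^q\cdot\lambda_d$.

\item A sequence is \textbf{greedy} if each $a_{n+1}$ minimizes $a\mapsto D(a^{(n)}\cup\{a\};P)$, with $a^{(0)}=\emptyset$. Brancolini, Buttazzo, Santambrogio and Stepanov \cite{BBSS} studied such sequences for $r=1$. They obtained the order $n^{-1/d}$, and showed that for the uniform distribution on $[0,1]$ the greedy sequence misses both Zador's constant and the limit $P_1$. Luschgy and Pag\`es \cite{LP}, and later El Nmeir, Luschgy and Pag\`es \cite{ELP}, proved that $(q_n)$ is bounded for greedy sequences of large classes of distributions. El Nmeir \cite{EN} extended this to dilated greedy sequences. For equal weights, see \cite{Gw}. In dimension $d\ge2$ these results concern the order of the error and not its constant.

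\item Sagna \cite{Sa} introduced the \textbf{dilatation} ($\theta>1$) and \textbf{contraction} ($\theta<1$) of a grid, $\alpha^{\theta,\mu}=\mu+\theta(\alpha-\mu)$. He computed its distortion by a change of variables, and tuned $\theta$ to turn $L^r$-optimal grids into good $L^s$-grids.
\end{itemize}

Three questions come out of \cite{BBSS,LP,ELP}.
\begin{enumerate}
\item[(Q1)] Can a greedy sequence, or any sequence at all, be asymptotically optimal?
\item[(Q2)] What is the smallest value of $\limsup q_n$, and does some sequence attain it?
\item[(Q3)] Do greedy sequences satisfy the empirical measure theorem?
\end{enumerate}
As far as we know, (Q1) was open in every dimension $d\geq2$, (Q2) was open for general distributions, and (Q3) was open even for the Gaussian distribution on the line. We settle (Q1) and (Q2) in all dimensions by proving (Theorem \ref{main}) that
$$\min_{(a_n)}\ \limsup_n q_n=S_{r,d}\,\|f\|_q,\qquad J_{r,d}<S_{r,d}\le\Gamma(2+r/d)\,J_{r,d}.$$
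We answer (Q3) in the negative for the Gaussian and other smooth densities on the line (Theorem \ref{greedy}). The value of $S_{r,d}$ and question (Q3) remain open for $d\ge2$.

Both estimates rest on Sagna's device. For the lower one, we dilate and contract a grid \emph{locally}, around the points about to be inserted. This requires no knowledge of the shape of optimal cells. For the upper one, we place dilated copies of one pattern side by side, with different scaling numbers, so that their oscillations in $n$ cancel.

Some other ingredients are borrowed. Charging a price per point is the Lagrangian method of \cite{GLL}. Controlling a grid by inserting or deleting one point is standard \cite{GLP,Gr}. Averaging over logarithmically spread scales resembles randomized doubling for incremental medians \cite{CKNY}. The one-dimensional problem with $r=\infty$ goes back to de Bruijn and Erd\H{o}s \cite{dBE}. As we recall it, the constant of Theorem \ref{line} already occurs in Li's work on scale-invariant nested partitions of the line \cite{Li}, so we do not claim that value as new.

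\medskip
\noindent{\sc Notations}
\begin{itemize}
\item $B(x,R)$ is the closed ball, and $V$ is the volume of $B(0,1)$. Cubes are closed and parallel to the axes. We write $\lambda_B$ for the restriction of $\lambda_d$ to $B$.
\item We set $c_0=\min_{x>0}(x^{-\rho}+x)$ and $j=c_0J^q$. By homogeneity,
\begin{equation}\label{min}
\inf_{x>0}\,(Ax^{-\rho}+px)=c_0A^qp^{1-q}\qquad(A\ge0,\ p>0).
\end{equation}
\item The cost of a grid at scale $e^{-t}$ is $\Lambda_t(\alpha;\nu)=e^{rt}D(\alpha;\nu)+e^{-dt}\,\#\alpha$. It is non-decreasing in $\nu$, and
\begin{equation}\label{sub}
\Lambda_t(\alpha\cup\beta;\nu+\nu')\le\Lambda_t(\alpha;\nu)+\Lambda_t(\beta;\nu').
\end{equation}
\item Let $B=\mu+\theta C$ and $c>0$, and define $h$ by $e^{(d+r)h}=c\,\theta^{d+r}$. A change of variables shows that a dilatation acts as a shift of $t$:
\begin{equation}\label{dil}
\Lambda_t(\mu+\theta\alpha;c\lambda_B)=c^q\lambda_d(B)\,\Lambda_{t+h}(\alpha;U).
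\end{equation}
\end{itemize}

\begin{defi}
A \textbf{chain} is a non-decreasing family $(\alpha_t)_{t\in\R}$ of non-empty finite subsets of $\R^d$. A chain defined only for $t\ge t_0$ is extended as a constant to the left of $t_0$. We set
$$\Sigma(\nu)=\inf_{(\alpha_t)}\ \limsup_{t\to\infty}\Lambda_t(\alpha_t;\nu).$$
\end{defi}
By (\ref{sub}), $\Sigma$ is non-decreasing and subadditive.

\section{Lower estimate}

We show that two grids of the same sequence, whose sizes differ by a small fixed proportion, cannot both be nearly optimal.

\begin{thm}\label{lower}
There are $\varepsilon_0,c>0$, depending only on $r$, $d$ and the norm, such that for every $P$ satisfying (\ref{H}), every sequence $(a_n)$ and every $\varepsilon\in(0,\varepsilon_0]$,
$$\liminf_{n\to\infty}\frac{q_n+q_{\lceil(1+\varepsilon)n\rceil}}2\ \ge\ (1+c\,\varepsilon^2)\,Q_r(P).$$
\end{thm}

The main work is done on the torus $\T_L=\R^d/L\Z^d$ with the quotient distance. For a grid $\alpha\subset\T_L$ and a price $p>0$, put
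$$D(\alpha)=\int_{\T_L}d(x,\alpha)^r\,dx,\qquad \cE_p(\alpha)=D(\alpha)+p\,\#\alpha-j\,p^{1-q}L^d .$$
The periodic extension of $\alpha$ quantizes a cube of side $kL$ with distortion $k^dD(\alpha)$, using $(k+O(1))^d\#\alpha$ points. Letting $k\to\infty$ in the definition of $J$ gives $D(\alpha)\ge JL^{d+r}(\#\alpha)^{-\rho}$. Hence, by (\ref{min}),
\begin{equation}\label{pos}
\cE_p(\alpha)\ge0\quad\text{for every grid $\alpha$ and every $p>0$.}
\end{equation}

\begin{prop}\label{torus}
There are $p_0\in(0,1)$ and $L_0,c_1>0$ such that for all $p\in[p_0,1)$, all $L\ge L_0$ and all grids $\alpha\subset\beta\subset\T_L$,
$$\cE_1(\alpha)+\cE_p(\beta)\ge c_1(1-p)^2L^d .$$
\end{prop}

\begin{proof}[\textbf{Proof}]
\emph{Step 0: constants.} Choose $R>0$ and $\tau>0$ with
$$V(R/3)^{d+r}(2^r-1)=\tfrac32,\qquad VR^d\sup_{0\le y\le R}\big((y+\tau)^r-y^r\big)\le\tfrac12,$$
and put $N=(1+8R/\tau)^d$. With $\varphi=|\cdot|^r$, let
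$$\omega(s)=\sup_{|v|\le4R}\int_{B(0,R)}\big|\varphi(z+sv)+\varphi(z-sv)-2\varphi(z)\big|\,dz .$$
For every norm and every $r>0$, $\varphi$ belongs to $W^{1,1}_{loc}(\R^d)$. For almost every $z$, the second difference equals $\int_0^s\langle\nabla\varphi(z+yv)-\nabla\varphi(z-yv),v\rangle\,dy$. Translations are continuous in $L^1_{loc}$, so $\omega(s)=o(s)$ as $s\to0$.

Fix $s\in(0,1)$ with $N\omega(s)\le\xi:=(d+r)s/4$, and put $p_0=(1+2\xi)/(1+4\xi)$. Since $(1+s)^{d+r}\ge1+4\xi$,
\begin{equation}\label{xi}
(1+s)^{d+r}p-1-N\omega(s)\ge\xi\qquad(p\ge p_0).
\end{equation}
Take $L_0$ so large that balls of radius $20R$ in $\T_L$ are isometric to those of $\R^d$ when $L\ge L_0$. Write $e=\cE_1(\alpha)$.

\emph{Step 1: cleaning $\alpha$.} As long as inserting or deleting one point lowers $\cE_1$ by at least $1/2$, do so, keeping the grid non-empty. By (\ref{pos}) this stops after at most $2e$ moves, at a grid $\gamma$ with
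\begin{equation}\label{clean}
\cE_1(\gamma)\le e,\qquad \#(\gamma\setminus\alpha)\le2e .
\end{equation}
The gain from inserting a point $a$ into $\gamma$ is
$$g(a)=\int_{\T_L}\big(d(x,\gamma)^r-d(x,a)^r\big)_+\,dx ,$$
and $g(a)<3/2$ for every $a$. If $d(a,\gamma)\ge R$, the ball $B(a,R/3)$ alone contributes at least $3/2$ to $g(a)$. Therefore $d(\cdot,\gamma)<R$ everywhere.

If two points of $\gamma$ were within distance $\tau$, deleting one of them would raise $D$ by at most $1/2$, and so lower $\cE_1$ by at least $1/2$. Thus $\gamma$ is $\tau$-separated, and a ball of radius $4R$ contains at most $N$ of its points.

Let $G=\{a\in\beta:\ g(a)\ge p\}$. Let $A$ be a maximal subset of $G$ whose points are at mutual distances larger than $12R$.

\emph{Step 2: dilatation and contraction show that $A$ is small.} For $b\in\gamma$, put $v_b=b-a$ if $b\in B(a,4R)$ for some (necessarily unique) $a\in A$, and $v_b=0$ otherwise. Let
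$$\gamma^\pm=\{b\pm sv_b:\ b\in\gamma\}.$$
Near each $a\in A$, these are the grids $\gamma^{1\pm s,a}$. Take a Voronoi partition $(W_b)$ of $\gamma$, and serve $W_b$ by $b\pm sv_b$. We have $W_b\subset B(b,R)$, and at most $N\#A$ points move. Hence
\begin{equation}\label{concave}
D(\gamma^+)+D(\gamma^-)\le2D(\gamma)+N\omega(s)\,\#A .
\end{equation}

Let $a\in A$, $x\in B(a,R)$ and $x'=a+(1+s)(x-a)$. If $b\in\gamma\cap B(a,4R)$, then $d(x',b+sv_b)=(1+s)\,d(x,b)$. Every other point of $\gamma^+$ is at distance more than $4R$ from $a$, and so more than $2R$ from $x'$. In both cases the distance to $x'$ is at least $(1+s)\,d(x,\gamma)$. Thus
$$d(x',\gamma^+)\ge(1+s)\,d(x,\gamma).$$
The integrand of $g(a)$ vanishes outside $B(a,R)$, so the change of variables $x\mapsto x'$ gives
$$\int_{B(a,2R)}\big(d(x',\gamma^+)^r-d(x',a)^r\big)_+\,dx'\ \ge\ (1+s)^{d+r}g(a)\ \ge\ (1+s)^{d+r}p .$$
The balls $B(a,2R)$, $a\in A$, are disjoint. Therefore $D(\gamma^+\cup A)\le D(\gamma^+)-(1+s)^{d+r}p\,\#A$. Together with (\ref{pos}), (\ref{concave}) and (\ref{xi}), this yields
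$$0\le\cE_1(\gamma^+\cup A)+\cE_1(\gamma^-)\le2\cE_1(\gamma)-\xi\,\#A .$$
Hence $\#A\le2e/\xi$.

\emph{Step 3: $\beta$ gains little over $\gamma$.} At every point $x$,
$$d(x,\gamma)^r-d(x,\beta)^r\le\max_{a\in\beta\setminus\gamma}\big(d(x,\gamma)^r-d(x,a)^r\big)_+ ,$$
an empty maximum being $0$. The terms with $a\in G$ are at most $R^r$. By maximality of $A$, they vanish outside $\bigcup_{a\in A}B(a,13R)$. Each remaining term has integral less than $p$. So
$$D(\gamma)-D(\beta)\le V(13R)^dR^r\,\#A+p\,\#(\beta\setminus\gamma).$$
Since $\alpha\subset\beta$, (\ref{clean}) gives $\#(\beta\setminus\gamma)\le\#\beta-\#\gamma+2e$. With Step 2 we obtain
\begin{equation}\label{step3}
\cE_p(\gamma)\le\cE_p(\beta)+c_2\,e,\qquad c_2=2+2V(13R)^dR^r/\xi .
\end{equation}

\emph{Step 4: no grid is optimal at two prices.} Apply (\ref{pos}) to $\gamma$ at the price $(1+p)/2$. The second derivative of $y^{1-q}$ is at most $-q(1-q)$ on $(0,1]$, so
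$$\cE_1(\gamma)+\cE_p(\gamma)\ge jL^d\Big[2\Big(\frac{1+p}2\Big)^{1-q}-1-p^{1-q}\Big]\ge\frac{j\,q(1-q)}4\,(1-p)^2L^d .$$
By (\ref{clean}) and (\ref{step3}), the left side is at most $(1+c_2)\big(e+\cE_p(\beta)\big)$.
\end{proof}

To reach a general distribution, we need a crude upper bound.

\begin{lem}\label{grid}
There is a constant $K$ with the following property. Let $\nu$ be a finite measure carried by a cube $B$, and put $w=\lambda_d(B)^{1-q}\nu(B)^q$. There is a non-decreasing family of finite sets $\gamma_t\subset B$, empty when $e^{dt}w<1$, such that
$$e^{rt}D(\gamma_t\cup\{y\};\nu)+e^{-dt}\#\gamma_t\le Kw\qquad(t\in\R,\ y\in B).$$
In particular $\Sigma(\nu)\le Kw$.
\end{lem}

\begin{proof}[\textbf{Proof}]
We may assume $w>0$. Let $\ell$ be the side of $B$ and let $x=e^tw^{1/d}$. If $2^k\le x<2^{k+1}$ with $k\ge0$, let $\gamma_t$ be the set of vertices of the division of $B$ into $2^{kd}$ equal cubes. If $x<1$, let $\gamma_t=\emptyset$. In all cases $\#\gamma_t\le(2x)^d$, and every point of $B$ is within $2\,\mathrm{diam}(C)\,\ell/x$ of $\gamma_t\cup\{y\}$. Finally, $e^{-dt}x^d=e^{rt}(\ell/x)^r\nu(B)=w$.
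\end{proof}

For a non-negative, locally bounded Borel function $u$ and $0<\delta<\infty$, define
$$\cM_\delta(u)=\liminf_{t\to\infty}\frac{u(t)+u(t+\delta)}2,\qquad \cM_\infty(u)=\liminf_{T\to\infty}\frac1T\int_0^Tu(t)\,dt .$$
These functionals are monotone, positively homogeneous, superadditive and invariant under shifts of $t$. They satisfy $\cM_\delta\le\cM_\infty$ and $\cM_\delta(u+v)\le\cM_\delta(u)+\limsup v$. For $0<\delta\le\infty$, set
$$\sigma_\delta=\inf_{(\alpha_t)}\cM_\delta\big(t\mapsto\Lambda_t(\alpha_t;U)\big),$$
which is finite by Lemma \ref{grid}.

\begin{lem}\label{transfer}
For every chain and every $0<\delta\le\infty$,
$$\cM_\delta\big(t\mapsto\Lambda_t(\alpha_t;P)\big)\ge\sigma_\delta\int f^q\,d\lambda_d .$$
\end{lem}

\begin{proof}[\textbf{Proof}]
Fix a cube $B$. Let $g=\sum_ic_i\mathbf 1_{B_i}$ be a finite sum, with $c_i>0$ and pairwise disjoint cubes $B_i\subset B$. Choose $\epsilon>0$ smaller than half their mutual distances, and a finite $\epsilon$-net $F$ of $\bigcup_iB_i$. Let $\gamma_t$ be given by Lemma \ref{grid} for the measure $(g-f)_+\cdot\lambda_B$. Put
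$$\alpha_t^i=\{a\in\alpha_t\cup\gamma_t\cup F:\ d(a,B_i)\le\epsilon\}.$$
These are disjoint chains, and $d(x,\alpha^i_t)=d(x,\alpha_t\cup\gamma_t\cup F)$ for $x\in B_i$. Since $g\le f+(g-f)_+$,
$$\sum_i\Lambda_t(\alpha_t^i;c_i\lambda_{B_i})\le\Lambda_t(\alpha_t;P)+K\lambda_d(B)^{1-q}\|g-f\|_{L^1(B)}^q+e^{-dt}\#F .$$
By (\ref{dil}) and superadditivity, $\cM_\delta$ of the left side is at least $\sigma_\delta\int g^q\,d\lambda_d$. Now let $g\to f$ in $L^1(B)$. Then $\int g^q\to\int_Bf^q$, because $\int_B|g^q-f^q|\le\lambda_d(B)^{1-q}\|g-f\|^q_{L^1(B)}$. Finally let $B$ increase to $\R^d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{lower}}]
Let $e^{d\delta}=1+\varepsilon$ and $p=e^{-(d+r)\delta}$. Choose $\varepsilon_0\le1$ so small that $p\ge p_0$, and note that $1-p\ge\varepsilon/2$. Given a chain, put $L=e^t$, and let $\alpha\subset\beta$ be the images of $L\alpha_t$ and $L\alpha_{t+\delta}$ in $\T_L$. Projection increases neither distances nor cardinalities, so
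$$\Lambda_t(\alpha_t;U)\ge j+L^{-d}\cE_1(\alpha),\qquad \Lambda_{t+\delta}(\alpha_{t+\delta};U)\ge j+e^{r\delta}L^{-d}\cE_p(\beta).$$
Proposition \ref{torus} therefore gives
\begin{equation}\label{gap}
\sigma_\infty\ge\sigma_\delta\ge j+c_1\varepsilon^2/8 .
\end{equation}

Now let $(a_n)$ be a sequence and let $x>0$. The chain $\alpha_t=a^{(\lceil xe^{dt}\rceil)}$ satisfies
\begin{equation}\label{seq}
\Lambda_t(\alpha_t;P)\le x^{-\rho}q_{\lceil xe^{dt}\rceil}+x+e^{-dt}.
\end{equation}
Let $\ell$ be the lower limit in the theorem; we may assume it is finite. Use (\ref{seq}) at $t$ and $t+\delta$, along the times $t$ for which $xe^{dt}$ is an integer. Lemma \ref{transfer} gives $\sigma_\delta\int f^q\le x^{-\rho}\ell+x$. Minimizing over $x$ by (\ref{min}), we get $\ell\ge(\sigma_\delta/j)^{1/q}Q_r(P)$, and (\ref{gap}) concludes the proof.
\end{proof}

\section{Upper estimate}

From now on we write $\sigma=\sigma_\infty$ and
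\begin{equation}\label{S}
S_{r,d}=(\sigma/c_0)^{1/q}.
\end{equation}
This constant is defined through an average over scales. We show that it can be achieved at all large scales at once, for every distribution.

\begin{thm}\label{upper}
For every $P$ satisfying (\ref{H}), there is a sequence such that $\limsup_nq_n\le S_{r,d}\|f\|_q$.
\end{thm}

\begin{lem}\label{mix}
$\Sigma(U)\le\sigma$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $\epsilon>0$, and choose $h$ with $(1-e^{-dh})^{-1}\le1+\epsilon$. By definition of $\sigma$, there are a chain $(\beta_t)$ and $T>0$ with
$$\int_0^{T+h}\Lambda_t(\beta_t;U)\,dt\le(\sigma+\epsilon)T .$$
We have $\int_T^\infty e^{-dt}\#\beta_T\,dt\le(1+\epsilon)\int_T^{T+h}e^{-dt}\#\beta_t\,dt$. Replace $\beta_t$ by $\beta_T$ for $t\ge T$, and define a $T$-periodic function $w$ by
$$w(u)=e^{ru}D(\beta_u;U)+\sum_{l\ge0}e^{-d(u+lT)}\,\#\beta_{u+lT}\qquad(0\le u<T).$$
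Then $w$ has bounded variation on a period, and its mean is at most $(1+\epsilon)(\sigma+\epsilon)$.

Let $B$ be a cube and let $\tau\ge0$. Put $\theta_k=e^{-\tau-kT}$, and let $Z_k$ be the set of $z\in\Z^d$ such that $\theta_k(z+C)$ meets $B$. Then $z_k:=\theta_k^d\,\#Z_k\to\lambda_d(B)$. For $t\ge\tau$, superpose contracted copies of $\beta$:
$$\alpha_t^{B,\tau}=\bigcup_{k\ge0,\ \tau+kT\le t}\theta_k\big(Z_k+\beta_{t-\tau-kT}\big).$$
This is a chain. For $t=\tau+kT+u$ with $0\le u<T$, we bound the distortion using the last layer only, and we count the points of all layers:
$$\Lambda_t(\alpha_t^{B,\tau};\lambda_B)\le z_k\,e^{ru}D(\beta_u;U)+\sum_{l=0}^kz_{k-l}\,e^{-d(u+lT)}\#\beta_{u+lT}=\lambda_d(B)\,w(t-\tau)+o(1).$$
The $o(1)$ is uniform in $u$, because the $l$-th term of the sum is $O(e^{-dlT})$.

Divide $C$ into $m$ equal cubes $B_0,\dots,B_{m-1}$, where $m$ is a $d$-th power. On $B_i$ use the scaling number $e^{-iT/m}$, that is, $\tau=iT/m$. By (\ref{sub}), the union $\alpha_t$ of these $m$ chains satisfies
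$$\Lambda_t(\alpha_t;U)\le\frac1m\sum_{i=0}^{m-1}w\Big(t-\frac{iT}m\Big)+o(1)\le(1+\epsilon)(\sigma+\epsilon)+\frac{\mathrm{Var}(w)}m+o(1).$$
Let $m\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lem}\label{general}
Let $\nu=f\cdot\lambda_d+\nu_s$ be the Lebesgue decomposition of a finite measure with a moment of order $r+\eta$. Then $\Sigma(\nu)\le\sigma\int f^q\,d\lambda_d$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $B_k=[-2^k,2^k]^d$. Apply Lemma \ref{grid} to the restriction of $\nu$ to $B_k\setminus B_{k-1}$, with $y=0$. The moment assumption gives $w=w_k=O(2^{-k\eta q})$, so at each time only finitely many of the resulting sets are non-empty. Their union over $k>k_0$, together with $0$, is thus a chain. It shows that
$$\Sigma(\nu|_{B_{k_0}^c})\le K\sum_{k>k_0}w_k\longrightarrow0\qquad(k_0\to\infty).$$
By subadditivity, we may assume that $\nu$ is carried by a cube $B$.

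For a step function $g$ as in the proof of Lemma \ref{transfer}, formula (\ref{dil}) and Lemmas \ref{mix} and \ref{grid} give
$$\Sigma(f\cdot\lambda_d)\le\sigma\int g^q\,d\lambda_d+K\lambda_d(B)^{1-q}\|f-g\|_{L^1(B)}^q .$$
Letting $g\to f$ in $L^1(B)$ yields $\Sigma(f\cdot\lambda_d)\le\sigma\int f^q$.

For $\epsilon>0$, write $\nu_s$ as a finite sum of measures carried by cubes of total volume at most $\epsilon$, plus a remainder of mass at most $\epsilon$. Lemma \ref{grid} and H\"older's inequality give
$$\Sigma(\nu_s)\le K\epsilon^{1-q}\nu(B)^q+K\lambda_d(B)^{1-q}\epsilon^q.$$
Hence $\Sigma(\nu_s)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{upper}}]
Put $m(A)=\int_Af^q\,d\lambda_d$ and $M=m(\R^d)$.

\emph{Step 1: an optimal chain.} We improve the chain on one small set at a time. Let $A_1=\R^d$, and split each $A_i$ into Borel sets $A_{2i}$ and $A_{2i+1}$ of equal $m$-measure. Then $A_k,\dots,A_{2k-1}$ form a partition of $\R^d$ for every $k$, and $m(A_i)\to0$. By Lemma \ref{general}, there are chains $\alpha^i$ and times $T_i$ with
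$$\Lambda_t(\alpha^i_t;P|_{A_i})\le(\sigma+1/i)\,m(A_i)\qquad(t\ge T_i).$$
Choose times $t_k\ge\max_{i<2k}T_i$ with $t_{k+1}\ge t_k+1$. For $t_k\le t<t_{k+1}$, set
$$\alpha_t=\bigcup_{i=k}^{2k-1}\alpha_t^i\ \cup\ \bigcup_{i<k}\alpha^i_{t_{i+1}} .$$
This is a chain, and
$$\Lambda_t(\alpha_t;P)\le(\sigma+1/k)M+(\sigma+1)\sum_{i<k}e^{-d(k-1-i)}m(A_i).$$
The last sum tends to $0$, so $\limsup_t\Lambda_t(\alpha_t;P)\le\sigma M$.

\emph{Step 2: from a chain to a sequence.} Let $\beta\subset\gamma$ be grids with $l=\#(\gamma\setminus\beta)\ge1$. Then
$$\sum_{a\in\gamma\setminus\beta}\big(D(\gamma\setminus\{a\};P)-D(\gamma;P)\big)\le D(\beta;P)-D(\gamma;P),$$
because at each point of $\R^d$ at most one integrand on the left is non-zero. So some $a\in\gamma\setminus\beta$ satisfies, for every $t$,
$$\Lambda_t(\gamma\setminus\{a\};P)\le\tfrac1l\Lambda_t(\beta;P)+\big(1-\tfrac1l\big)\Lambda_t(\gamma;P).$$
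By iteration, the points of $\gamma\setminus\beta$ can be ordered so that no intermediate grid costs more than $\max(\Lambda_t(\beta;P),\Lambda_t(\gamma;P))$.

Apply this to $\alpha_{s_k}\subset\alpha_{s_{k+1}}$, where $s_k=\log k$. Note that
$$\Lambda_{s_k}(\alpha_{s_{k+1}};P)\le(1+1/k)^d\Lambda_{s_{k+1}}(\alpha_{s_{k+1}};P).$$
The union of the chain is infinite, since $D(\alpha_t;P)\to0$ and $f\neq0$. We obtain a sequence $(a_n)$ and times $u_n$ with $\limsup_n\Lambda_{u_n}(a^{(n)};P)\le\sigma M$. By (\ref{min}), $\Lambda_t(a^{(n)};P)\ge c_0\,q_n^{\,q}$ for every $t$. Hence $\limsup_nq_n\le(\sigma M/c_0)^{1/q}=S_{r,d}\|f\|_q$.
\end{proof}

\section{The sharp constant for sequences}

The two estimates fit together as follows.

\begin{thm}\label{main}
For every $d\ge1$, every $r>0$ and every norm,
\begin{equation}\label{strict}
J_{r,d}<S_{r,d}\le\Gamma(2+r/d)\,J_{r,d}.
\end{equation}
If $P$ satisfies (\ref{H}), then every sequence satisfies
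\begin{equation}\label{logmean}
\limsup_{n\to\infty}q_n\ \ge\ \liminf_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{q_n}n\ \ge\ S_{r,d}\|f\|_q ,
\end{equation}
and there is a sequence for which both inequalities are equalities.
\end{thm}

\begin{proof}[\textbf{Proof}]
The first inequality in (\ref{logmean}) is clear. Let $\ell$ be the middle term. The chain in (\ref{seq}) stays at level $n$ for a time equivalent to $1/(dn)$. Integrating (\ref{seq}) up to the times $T$ with $xe^{dT}=N$, and using Lemma \ref{transfer}, we get $\sigma\int f^q\le x^{-\rho}\ell+x$ for all $x>0$. By (\ref{min}), this is the second inequality. Theorem \ref{upper} gives the case of equality, and (\ref{gap}) gives $S_{r,d}>J_{r,d}$.

For the upper bound in (\ref{strict}) we use the classical random coding argument. Let $\alpha_t$ consist of $0$ and of increasing Poisson processes on $C$ with intensities $xe^{dt}$. For $y\in C$, the distance $d(y,\alpha_t)$ is at most $\mathrm{diam}(C)$. For $z\le\mathrm{diam}(C)$,
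$$\mathbb P\big(d(y,\alpha_t)>z\big)\le\exp\big(-xe^{dt}\lambda_d(B(y,z)\cap C)\big),$$
and $\lambda_d(B(y,z)\cap C)\ge(z/\mathrm{diam}(C))^d$ by convexity. Dominated convergence gives
$$\limsup_t\mathbb E\,\Lambda_t(\alpha_t;U)\le\Gamma(1+\rho)(Vx)^{-\rho}+x .$$
By Fatou's lemma, $\sigma$ obeys the same bound. So $S_{r,d}\le\Gamma(1+\rho)V^{-\rho}$ by (\ref{min}).

On the other hand, a grid $\alpha$ of $n$ points satisfies $\lambda_d(d(\cdot,\alpha)\le z)\le nVz^d$. Hence $D(\alpha;U)\ge\int_0^1(y/(nV))^\rho\,dy$, that is, $J_{r,d}\ge V^{-\rho}/(1+\rho)$.
\end{proof}

\begin{cor}
Under (\ref{H}), no sequence is asymptotically optimal. In particular every greedy sequence, and every dilatation or contraction of one, satisfies
$$\limsup_n\frac{D(a^{(n)};P)}{e_{n,r}^r(P)}\ \ge\ \frac{S_{r,d}}{J_{r,d}}\ >\ 1 .$$
\end{cor}

\begin{rem}
The unavoidable loss $S_{r,d}/J_{r,d}$ does not depend on $P$. By (\ref{strict}), it is $1+O(1/d)$ for fixed $r$, uniformly over all norms.
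\end{rem}

\section{Examples}

\subsection{The constant on the line and in the plane}

\begin{thm}\label{line}
For every $r>0$,
$$S_{r,1}=\frac{1-2^{-r}}{r(\log2)^{r+1}}\,J_{r,1},\qquad\text{where } J_{r,1}=\frac1{2^r(r+1)} .$$
In the Euclidean plane, $S_{2,2}\le\dfrac1{12(\log2)^2}$.
\end{thm}

\begin{proof}[\textbf{Proof}]
\emph{Upper bounds.} Take the nested lattices $\mathcal L_k=2^{-k}\Z$ on the line, and $\mathcal L_k=(1+i)^{-k}\Z[i]$ in the plane. Then $\#(\mathcal L_k\cap C)\sim2^k$ and $D(\mathcal L_k\cap C;U)\sim G\,2^{-k\rho}$, with $G=J_{r,1}$ and $G=1/6$ respectively. Use $\mathcal L_k\cap C$ when $2^k\le xe^{dt}<2^{k+1}$. Averaging over a period gives
$$\sigma\le G\,\frac{2^\rho-1}{\rho\log2}\,x^{-\rho}+\frac x{2\log2}.$$
By (\ref{min}) and (\ref{S}), $S_{r,d}\le G(1-2^{-\rho})/\big(\rho(\log2)^{\rho+1}\big)$.

\emph{Lower bound for $d=1$.} For $u,v>0$, let
$$H(u,v)=(u+v)\log(u+v)-u\log u-v\log v,\qquad W(u,v)=(u+v)^{r+1}-u^{r+1}-v^{r+1}.$$
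The ratio $H^{r+1}/W$ is homogeneous of degree $0$, and it tends to $0$ as $u/v\to0$ or $\infty$. So it has a maximum, at which $\nabla W=\lambda\nabla H$ for some $\lambda>0$. There, the function $(r+1)y^r-\lambda\log y$ takes the same value at $u$, $v$ and $u+v$. This function is strictly convex in $\log y$, which forces $u=v$. Hence
\begin{equation}\label{ent}
H\le b\,W^q,\qquad b=(1-2^{-r})^{-q}\log2 .
\end{equation}

Take an optimal sequence for $U$, reduce it modulo $1$, and fix $K'>S_{r,1}/J_{r,1}$. Its first $n$ points cut the circle into arcs of lengths $\ell_i$. Put $W_n=\sum\ell_i^{r+1}$ and $H_n=-\sum\ell_i\log\ell_i$. The distortion on the circle is $J_{r,1}W_n$, so $W_n\le K'n^{-r}$ for large $n$. By Jensen's inequality, $H_N\ge-\frac1r\log W_N\ge\log N-O(1)$.

Each new point splits at most one arc. By (\ref{ent}), H\"older's inequality and summation by parts,
$$H_N\le b\sum_{n<N}(W_n-W_{n+1})^q\le b\Big(\sum_{n<N}n^r(W_n-W_{n+1})\Big)^q\Big(\sum_{n<N}\frac1n\Big)^{1-q}\le b\,\big(rK'+o(1)\big)^q\log N .$$
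Thus $K'\ge1/(r\,b^{r+1})$, which is the announced ratio.
\end{proof}

The loss on the line is about $1.041$ for $r=1$ and $1.126$ for $r=2$. In the plane, $J_{2,2}=5/(18\sqrt3)$ (see \cite{GL}), so the quadratic loss lies in $(1,1.082)$. We do not know whether the square lattices above are optimal.

\subsection{The Gaussian, exponential and Gamma distributions}

\begin{thm}\label{greedy}
Let $d=1$ and let $P=f\cdot\lambda_1$ satisfy (\ref{H}). Suppose that near some point $x_0$ we have $f=e^u$ with $u$ of class $C^4$, and that
$$\kappa:=2(r-1)\,u'^3+12(r+1)\,u'u''-(r+1)^2(r+5)\,u'''$$
does not vanish at $x_0$. Then, for every greedy sequence, no subsequence of $\frac1n\sum_{k\le n}\delta_{a_k}$ converges weakly to $P_r$. Moreover $\liminf_nq_n>Q_r(P)$.
\end{thm}

\begin{proof}[\textbf{Proof}]
The successive gains of a greedy sequence are summable, so they tend to $0$. A point of the support at positive distance from the sequence would keep them bounded below. Hence the sequence is dense near $x_0$.

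Call an interval between consecutive points of some $a^{(n)}$ a \emph{gap}. Inserting a point in a gap $I$ changes the distortion only on $I$. Let $g(I)$ be the largest gain from such an insertion, and let $m(I)=\int_If^q$. Comparison with a constant density gives, near $x_0$,
\begin{equation}\label{gain}
g(I)=J_{r,1}(1-2^{-r})\,m(I)^{r+1}\big(1+O(|I|)\big).
\end{equation}
Each gap near $x_0$ is eventually split, at a point of maximal gain, into a left child $I^-$ and a right child $I^+$.

\emph{Step 1: the children have different $m$-measures.} Let $a$ split $I=[a-2h_1,a+2h_2]$. Write $h_2=h+\delta$, $h_1=h-\delta$ and $v(y)=u(a+y)-u(a)$. For $\beta>0$, define
$$\Phi_{\beta,v}(y)=y\Big(\beta\int_0^1z^{\beta-1}e^{v(yz)}\,dz\Big)^{1/\beta}=y+b_2y^2+b_3y^3+b_4y^4+O(y^5).$$
If $e^{v(y)}=1+A_1y+A_2y^2+A_3y^3+O(y^4)$, the binomial series gives
$$b_2=\frac{A_1}{\beta+1},\quad b_3=\frac{A_2}{\beta+2}+\frac{1-\beta}2b_2^2,\quad b_4=\frac{A_3}{\beta+3}+\frac{(1-\beta)b_2A_2}{\beta+2}+\frac{(1-\beta)(1-2\beta)}6b_2^3 .$$
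With $v_k=v^{(k)}(0)$, it follows that
$$c_{\beta,v}:=3b_2b_3-b_2^3-b_4=\frac{(\beta+7)\,v_1^3}{3(\beta+1)^3(\beta+3)}+\frac{v_1v_2}{(\beta+1)(\beta+3)}-\frac{v_3}{6(\beta+3)} .$$
Whenever $\delta=-b_2h^2+O(h^4)$, we have
\begin{equation}\label{taylor}
\Phi_{\beta,v}(h_2)+\Phi_{\beta,v}(-h_1)=2\big(\delta+b_2h^2-c_{\beta,v}h^4\big)+O(h^5).
\end{equation}

The point $a$ locally minimizes the $C^1$ function $b\mapsto\int_{a-h_1}^{a+h_2}|x-b|^rf(x)\,dx$. The first-order condition reads $\Phi_{r,v}(h_2)+\Phi_{r,v}(-h_1)=0$. It gives first $\delta=O(h^2)$, then $\delta=-qv_1h^2+O(h^4)$, and then, by (\ref{taylor}),
$$\delta=-qv_1h^2+c_{r,v}h^4+O(h^5).$$
On the other hand, with $w(y)=q\,v(2y)$,
$$m(I^+)-m(I^-)=2f(a)^q\big(\Phi_{1,w}(h_2)+\Phi_{1,w}(-h_1)\big).$$
The coefficient $b_2$ of $\Phi_{1,w}$ is again $qv_1$. So (\ref{taylor}) shows that the right side equals $4f(a)^q(c_{r,v}-c_{1,w})h^4+O(h^5)$. Since $c_{1,w}=\frac23q^3v_1^3+q^2v_1v_2-\frac13qv_3$,
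$$c_{1,w}-c_{r,v}=\frac{\kappa(a)}{6(r+1)^3(r+3)} .$$
Consequently there is a constant $k\ne0$ such that, as the gap $I$ tends to $x_0$,
\begin{equation}\label{split}
\log\frac{2m(I^\pm)}{m(I)}=\pm k\,|I|^3\big(1+o(1)\big),\qquad |I^\pm|=\tfrac12|I|\big(1+O(|I|)\big).
\end{equation}

\emph{Step 2: the order of splitting.} Fix a gap $I_0$ very close to $x_0$. In this step, $o(1)$ refers to $I_0\to x_0$ and is uniform over descendants. A descendant $I$ of generation $i$ has length $2^{-i}|I_0|(1+o(1))$. Put $\Theta(I)=\log\big(2^im(I)/m(I_0)\big)$.

Let $I_1,\dots,I_4$ be the grandchildren of $I_0$. Sum (\ref{split}) along lines of descent, using $\sum_{i\ge2}8^{-i}=1/56$. For $I_l$ and all its descendants, $\Theta/(k|I_0|^3)$ lies within $\frac1{56}+o(1)$ of one of the four numbers $\pm1\pm\frac18$, a different one for each $l$. The four ranges of $\Theta$ are therefore at positive distance from one another, and they all lie in $[-\frac14,\frac14]$. Number the $I_l$ so that these ranges decrease with $l$.

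Say that a gap of generation $i$ inside $I_l$ has \emph{type} $(i,l)$. By (\ref{gain}),
$$\log g(I)=\text{const}+(r+1)\big(\Theta(I)-i\log2\big)+O(2^{-i}).$$
So among gaps of large generation, a lexicographically smaller type has a strictly larger gain. For large $n$, a gap is thus split only after all gaps of smaller type have been split. Hence at least three of the $I_l$ are cut by $a^{(n)}$ into gaps of a single generation. For each of these, the number of points of $a^{(n)}$ in its interior is a power of $2$ minus one.

\emph{Step 3: conclusion.} Suppose a subsequence of the empirical measures converges to $P_r$. Some pair $l\ne l'$ has the above property infinitely often along it. Then $m(I_l)/m(I_{l'})$ is an integer power of $2$. This contradicts $0<|\Theta(I_l)-\Theta(I_{l'})|<\log2$.

Finally, $\liminf q_n\ge Q_r(P)$ by Zador's theorem. If equality held, we could complete an optimal subsequence with optimal grids of the missing sizes. The empirical measure theorem would then contradict what we have just proved.
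\end{proof}

\begin{cor}
The conclusions of Theorem \ref{greedy} hold for the Gaussian distribution and every $r>0$. They hold for the Gamma distribution $\Gamma(a,\lambda)$ whenever $(a,r)\ne(1,1)$, and so for the exponential distribution whenever $r\ne1$.
\end{cor}

\begin{proof}[\textbf{Proof}]
For $\mathcal N(0,1)$, $\kappa(x)=12(r+1)x-2(r-1)x^3$, which is not identically zero. For $\Gamma(a,\lambda)$, $\kappa(x)\to-2(r-1)\lambda^3$ as $x\to\infty$. If $r=1$, then $x^2\kappa(x)\to24\lambda(a-1)$.
\end{proof}

\subsection{The Laplace distribution}

This last example shows that the upper limit in Theorem \ref{main} cannot be replaced by a lower limit, even for greedy sequences.

\begin{prop}
Let $r=1$ and $f(x)=\frac12e^{-|x|}$. Every greedy sequence satisfies $q_n\to Q_1(P)$ along $n=2^k-1$.
\end{prop}

\begin{proof}[\textbf{Proof}]
The first point is the median $0$. For $0\le x<x'\le\infty$,
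$$\int_x^{x'}\min(y-x,\,x'-y)\,e^{-y}\,dy=\big(e^{-x/2}-e^{-x'/2}\big)^2 .$$
In the variable $e^{-|x|/2}$, each half-line becomes a unit interval, and the distortion is half the sum of the squared lengths of the pieces. A greedy step therefore bisects a longest piece. When $n=2^k-1$, there are $2^k$ pieces of length $2^{1-k}$, so $q_n=2n/(n+1)$. On the other hand, $Q_1(P)=\frac14\big(\int f^{1/2}\,d\lambda_1\big)^2=2$.
\end{proof}

\end{document}
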